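# Supersolid ground state of a dipolar Bose-Fermi mixture and its sharp boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the ground state of a quasi-one-dimensional dipolar condensate attracted to a dense Fermi gas, within the coupled Gross-Pitaevskii and Hartree-Fock theory on arbitrarily long rings. Below an explicit threshold, every nonzero attraction produces a supersolid. We prove that the global energy minimizer is unique up to symmetries and exactly periodic, with one fermion per cell. We obtain its gap, density modulation and superfluid fraction, and show that it has exactly two zero modes. Above the threshold the bosons gather in dense droplets and the superfluid fraction tends to zero. For dipolar atoms this happens strictly before the fermion-induced roton instability. The supersolid result also holds at any fermion density if the attraction is weak.

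*Introduction.–* A supersolid has crystalline order and also supports superflow [1]. Dipolar gases are one of its main realizations [2]. Lewkowicz, Karpiuk, Gajda and Brewczyk [3] proposed inducing this phase in a repulsive dipolar condensate by adding fermions. Their evidence came from simulations with ten trapped fermions, and from a roton instability found after eliminating the fermions as fast variables. Formation after a quench was studied in [4].

A second mechanism is present in the same equations. For nondipolar mixtures, Miyakawa, Yabu and Suzuki [5] found a Peierls instability at wave number $2k_F$ and showed that a single-harmonic trial state lowers the energy. They left open its competition with the long-wavelength instability. Related ordered states were studied in [6,7]. For electrons coupled to an elastic field, Peierls order was established in an integrable model [8] and in a half-filled chain [9], and periodic local minimizers were constructed at rational fillings [10]. These methods do not cover a continuum condensate, whose energy is nonlinear, dispersive and long-ranged.

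In this letter we minimize the energy of the model of Ref. [3] over all states, assuming no period or shape. In the limit of dense, fast fermions we find the ground state on both sides of a sharp threshold. The longer proofs are in the supplemental material (SM).

*Model.–* We place the mixture on a ring of length $L$, with $N$ fermions and mean bosonic density $\bar n_B$. The energy is

$$
E=\int\Big[\frac{\hbar^2|\psi_B'|^2}{2m_B}+\frac12 n_BWn_B+\sum_{j=1}^N\frac{\hbar^2|\psi_j'|^2}{2m_F}+g\,n_Bn_F\Big]dz. \tag{1}
$$

Here $n_B=|\psi_B|^2$, $n_F=\sum_j|\psi_j|^2$, the orbitals are orthonormal, and $g\equiv g_{bf}<0$. The bosonic interaction of Ref. [3] has the Fourier transform

$$
W(k)=g_0+\mu_d^2\int_0^\infty\frac{t\,e^{-t}\,dt}{t+k^2L_\perp^2/2},\qquad g_0=g_b-\tfrac23\mu_d^2 . \tag{2}
$$

The second term has a bounded kernel $V^{lr}(z)\ge0$ that decays as $|z|^{-3}$.

We fix the masses, $\bar n_B$, $L_\perp$, $\mu_d\ge0$ and $g_0>0$. For $g_0<0$ there is no thermodynamic limit, since one bright soliton has energy of order $-(\bar n_BL)^3$.

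Let $k_F=\pi N/L$ and $E_F=\hbar^2k_F^2/2m_F$, and define

$$
K(k)=W(k)+\frac{\hbar^2k^2}{4m_B\bar n_B},\quad
\kappa=\frac{m_Fg^2}{\pi\hbar^2k_Fg_0},\quad
\lambda=\frac{\kappa g_0}{2K(2k_F)},\quad
\Delta=8E_Fe^{-1/\lambda}. \tag{3}
$$

The fermion-mediated coupling at long wavelengths is $-\kappa g_0$. As in Ref. [3], we use Leggett's superfluid fraction $f_s=(\langle n_B\rangle\langle1/n_B\rangle)^{-1}$, where $\langle\cdot\rangle$ is the average over the ring.

*Phases of the system.–* In both theorems $N$ is any integer above some $N_0(g,k_F)$, and all errors are uniform in $N$.

**Theorem 1.** *Fix $\kappa_0<1$ and $k_0>0$. There is $\lambda_0>0$ such that the following holds for $\kappa\le\kappa_0$, $k_F\ge k_0$ and $0<\lambda\le\lambda_0$.*

*(i) The minimizer of (1) is unique up to translations, the phase of $\psi_B$, and unitary mixing of the occupied orbitals.*

*(ii) Both densities are exactly periodic with period $L/N$. The fermions fill one band, below a gap $2\Delta[1+o(1)]$.*

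*(iii) As $\lambda\to0$, uniformly in $z$,*

$$
n_B(z)=\bar n_B+\frac{2\Delta}{|g|}\big[\cos2k_F(z-z_0)+o(1)\big],\qquad
1-f_s=\frac{2\Delta^2}{g^2\bar n_B^2}[1+o(1)]. \tag{4}
$$

The hypothesis holds for every $\kappa<1$ once $k_F$ is large. It also holds for every $k_F$ once $|g|$ is small. No minimal attraction and no dipole moment are needed. For $\mu_d=0$ the exponent of $\Delta$ agrees with the variational estimate of Ref. [5], where a linearized band gave the prefactor 4 instead of 8.

**Theorem 2.** *Fix $\kappa>1$ and let $k_F\to\infty$. Put*

$$
n_d=(t_*^2-1)\frac{E_F}{|g|},\qquad t_*=\frac{2\kappa-3+2\sqrt{\kappa^2+3\kappa}}{3}. \tag{5}
$$

*For any minimizers and any $\delta>0$, the fraction of bosons located where $|n_B/n_d-1|>\delta$ tends to zero. Moreover $f_s\to0$.*

In the dense limit, $f_s$ therefore jumps from one to zero at $\kappa=1$.

From now on $\hbar=2m_F=1$. We use $x=k_Fz$ and measure $\Delta$ and the total energy in units of $E_F$. We write

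$$
y=n_B-\bar n_B,\qquad u=gy/E_F,\qquad n=n_F/k_F,\qquad H=-\partial_x^2+u,
$$

and denote the levels of $H$ by $E_1\le E_2\le\dots$

*Droplets and the roton instability.–* We first prove Theorem 2. Let $\varrho=|g|n_B/E_F$, so that $\langle\varrho\rangle\to0$. By Lemma 2 of the SM, a minimizer has $\varrho=O(1)$ and $\partial_x^2\varrho=O(\lambda^{1/4})$.

For any such profile, the local density approximation (Lemma 1) applies to the potentials $-t\varrho$, $0\le t\le1$. Averaging it at the energies $1\pm\delta$ shows that the Fermi level tends to one. The fermionic density is thus $\sqrt{1+t\varrho}/\pi+o(1)$. Integrating the Hellmann-Feynman formula over $t$ gives

$$
E=\text{const}+T+\int\varrho\,[\mathfrak e(\varrho)+o(1)]\,dx,\qquad
\mathfrak e(\varrho)=\frac{\varrho}{4\pi\kappa}-\frac{2}{3\pi}\frac{(1+\varrho)^{3/2}-1}{\varrho}. \tag{6}
$$

Here $T\ge0$ is the kinetic and long-range energy of the bosons. With $t=\sqrt{1+\varrho}$,

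$$
\pi\frac{d\mathfrak e}{dt}=t\Big[\frac1{2\kappa}-\frac{2(t+2)}{3(t+1)^2}\Big].
$$

The bracket is increasing and vanishes at $t_*>1$. Hence $\mathfrak e$ has a unique minimum, at $\varrho_*=t_*^2-1$.

As a trial state take equally spaced smooth droplets with plateau $\varrho_*$, width about $k_F^{-1/2}$ in $z$, and edges of small relative size. In the original units, $T$ is then $O(k_F)$ per boson, while the integral in (6) is of order $|g|k_F\sim k_F^{3/2}$ per boson. A minimizer must therefore satisfy

$$
\int\varrho\,[\mathfrak e(\varrho)-\mathfrak e(\varrho_*)]\,dx=o\Big(\int\varrho\,dx\Big),
$$

which is the first claim.

The set $\{\varrho<\varrho_*/2\}$ covers a fraction $1-o(1)$ of the ring and holds a fraction $o(1)$ of the bosons. The Cauchy-Schwarz inequality on this set gives $\langle1/n_B\rangle\to\infty$, so $f_s\to0$. ∎

With the fermions eliminated as in Ref. [3], and with the one-dimensional compressibility, the Bogoliubov spectrum softens when $K(k)=\kappa g_0$. This first happens at $\kappa_r=\min_kK(k)/g_0$.

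For $\mu_d=0$ one recovers the known linear stability bound $\kappa_r=1$ [5,11]. Theorems 1 and 2 then settle, for dense fermions, the competition left open in [5]. For $\mu_d>0$ one has $\kappa_r>1$, so the transition to droplets precedes the roton instability. Self-bound mean-field droplets were discussed earlier in [12].

*Crystalline order.–* Minimizing over the orbitals and the condensate phase leaves, up to a constant,

$$
E[u]=\tfrac12(u,\mathcal Ku)+B[u]+\sum_{j\le N}E_j,\qquad
\mathcal K(k)=\frac{K(k_Fk)}{2\pi\kappa g_0},\qquad \mathcal K(2)=\frac1{4\pi\lambda}. \tag{7}
$$

Here $\langle u\rangle=0$, and $B$ is the part of the bosonic kinetic energy beyond second order in $u$.

We first show that every self-consistent state has $u=O(\Delta)$. The slow envelope $\phi$ of the $2k_F$ wave is then described by a Dirac functional of the familiar Gross-Neveu type [13]. We bound this functional below by a square, in the spirit of proofs of translation invariance in BCS theory [14].

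An error that is small per unit length would still allow rare defects on a long ring. We show that the error is small *relative to the cost of the defects*. If $u_*$ is a lowest-energy state of period $L/N$, then

$$
E[u]-E[u_*]\ \ge\ c\,\Delta\,(d+\Omega+|Q|) \tag{8}
$$

for all zero-mean $u$ with $\|u\|_{C^1}=O(\Delta)$, where $c>0$ is independent of $N$. The quantity $d$ measures distortions of the envelope and slow density changes, $Q$ is the number of extra lattice periods, and $\Omega$ measures all remaining deviations. They are defined in the SM, and they vanish together only on translates of $u_*$.

*Goldstone modes.–* At fixed $N$, the right side of (8) controls the squared distance from $u$ to the translates of $u_*$. A condensate phase $\theta(z)$ costs a positive multiple of $\int n_B\theta'^2$, and changes of the occupied subspace at fixed $u$ are gapped.

The second variation of (1) therefore has exactly two physical null directions: the condensate phase and the common translation. Ref. [3] suggested that individual orbitals might supply further Goldstone modes. In this phase they supply no further zero modes.

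*Summary.–* For dense fermions, the attractive dipolar mixture is a perfect supersolid for $0<\kappa<1$ and breaks into droplets for $\kappa>1$.

These results are asymptotic. We do not compute $\lambda_0$, and the modulation (4) is small in the range covered. The trapped clouds of Ref. [3], with several fermions per peak, lie outside this range. The theorems concern the functional (1), which omits the quantum fluctuations of a strictly one-dimensional gas [15].

---

## Supplemental materials

*Conventions.–* The symbol $o(1)$ refers to $\lambda\to0$. Constants in $\lesssim$ and $O(\cdot)$ do not depend on $g$, $k_F$ or $N$. Since $\lambda\asymp g^2/k_F^3$ and $g^2\lesssim k_F$, both $k_F$ and $|g|^{\pm1}$ are bounded by powers of $1/\lambda$. Any positive power of $\Delta$ beats such factors.

Let $0\le\vartheta\le1$ be smooth and even, equal to one on $[-1,1]$ and zero outside $[-2,2]$. Put $k_1=\lambda^{1/4}$. A function of $x$ is *slow* if its wave numbers obey $|k|\le3k_1$.

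The *Wiener norm* of a Fourier multiplier is the $L^1$ norm of its kernel. It bounds the action on $L^\infty$ of any ring, is invariant under dilations, and is controlled by the $H^1(\mathbb R)$ norm of the symbol.

Minimizers exist by the direct method. They are *self-consistent*: the lowest $N$ levels are filled and, up to a constant phase, $\psi=\psi_B>0$ solves

$$
-a\psi''/\psi+Wy+Y=\mu',\qquad Y=g(n_F-\langle n_F\rangle),\qquad a=1/2m_B . \tag{S1}
$$

Primes on $\psi$ and $y$ refer to $z$, and primes on $u$ refer to $x$. Averaging (S1) gives $\mu'=-a\langle(\psi'/\psi)^2\rangle\le0$.

*Local density approximation.–*

**Lemma 1.** *Let $\|u\|_\infty\lesssim1$, $c\le\mu-u\le C$ and $\|u''\|_\infty\lesssim\eta$, with $\eta$ small and $N$ large in terms of $\eta$. If the levels below $\mu$ are filled and those above are empty, then $n=\sqrt{\mu-u}/\pi+O(\eta\ln\eta^{-1})$.*

*Proof.* For $\omega>0$ put $k(x)=\sqrt{\mu+i\omega-u(x)}$. The WKB kernel

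$$
\tfrac i2[k(x)k(x')]^{-1/2}\exp\Big(i\int_{\min(x,x')}^{\max(x,x')}k\Big)
$$

is the exact Green function on the line for the potential $u+U$, where $U=k^{1/2}(k^{-1/2})''=O(\eta/|k|^2)$. Its $L^1$ norm is $O(1/\omega)$.

For $\omega\ge\omega_0=C\eta$ the Born series in $U$ converges and gives

$$
(H-\mu-i\omega)^{-1}(x,x)=\frac{i}{2k(x)}+O\Big(\frac{\eta}{\omega(1+\omega)^{3/2}}\Big).
$$

Images around the ring are negligible for large $N$.

The Fermi step is $\frac12-\frac1\pi\int_0^\infty\mathrm{Re}(E-i\omega)^{-1}d\omega$. The integral over $\omega<\omega_0$ differs from $\omega_0\mathrm{Re}(E-i\omega_0)^{-1}$ by at most $C\omega_0\mathrm{Im}(E-i\omega_0)^{-1}$. This part, and any partly filled level, thus contribute $O(\eta)$ to the density. Subtract the same formula for the constant potential $u(x)$ and integrate over $\omega\ge\omega_0$. ∎

**Lemma 2.** *Let $\kappa\lesssim1$ and $Z=1+|g|k_F$. Every self-consistent state obeys*

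$$
\|u\|_\infty\lesssim1,\qquad \|u''\|_\infty\lesssim\eta_1:=|g|Z(1+\|y\|_\infty)/k_F^4\lesssim\lambda^{1/4}.
$$

*Proof.* At a maximum of $\psi$, use $V^{lr}\ge0$ and $y\ge-\bar n_B$ in (S1). This gives

$$
g_0\max y+Y\le\mu'+C\le C. \tag{S2}
$$

We have $E_N\le1+\|u\|_\infty$. Bounding the occupied projector by $e^{t(E_N-H)}$, with $t=1/(1+\|u\|_\infty)$, gives $n\lesssim(1+\|u\|_\infty)^{1/2}$. Then (S2) yields $\|u\|_\infty\lesssim(1+\|u\|_\infty)^{1/2}$, so $u$ is bounded.

It follows that $Y$, $y$ and $\mu'$ are $O(Z)$, and so $|\psi''/\psi|\lesssim Z$. At an extremum of $\psi'/\psi$ one has $(\psi'/\psi)^2=\psi''/\psi$. Hence $|y''|\lesssim Zn_B$. Finally, $\eta_1\lesssim|g|/k_F^4+|g|^3/k_F^2\lesssim\lambda^{1/4}$. ∎

*Smoothed fermionic energy.–* Let $\beta$ be a smooth even probability density on $[-\frac1{32},\frac1{32}]$. Put

$$
e(E)=\int\beta(\nu)\min(E-\nu,0)\,d\nu,\qquad f=e'.
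$$

Then $0\le\min(E,0)-e(E)\le\frac1{32}$, and the difference vanishes for $|E|\ge\frac1{32}$.

For a scale $\Delta\le\epsilon=o(1)$, set $X=\epsilon x/2$ and $\ell=\epsilon\pi N/2$. For zero-mean $u$,

$$
\epsilon\,\mathrm{Tr}\,e\big((H-1)/\epsilon\big)=\text{const}-\tfrac12(u,\chi u)+\mathcal N[u], \tag{S3}
$$

where $\mathcal N$ is the Taylor remainder after second order.

The symbol $\chi$ is a Riemann sum of a smooth function. As $N\to\infty$ it converges, with all derivatives and with weight $1+k^2$, to the averaged Lindhard function

$$
\chi(k)=\int\frac{\beta(\nu)\,d\nu}{2\pi k}\ln\Big|\frac{k+2\sqrt{1+\epsilon\nu}}{k-2\sqrt{1+\epsilon\nu}}\Big| .
$$

We take $N_0$ large enough to use this limit. Then $\chi(0)=1/2\pi+O(\epsilon)$, and for $|t|\le1$,

$$
\chi(2+t)=\frac{\ln(4+t)-\int\beta_\epsilon(\nu)\ln|t-\epsilon\nu|\,d\nu+O(\epsilon)}{2\pi(2+t)}. \tag{S4}
$$

The error is smooth, and $\beta_\epsilon\to\beta$ in $C^\infty$.

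We use the Helffer-Sjöstrand representation [16]. Extend $f$ to complex $\zeta$ by its eighth-order Taylor polynomial in $i\,\mathrm{Im}\,\zeta$, multiplying all terms except the first by $\vartheta(\mathrm{Im}\,\zeta)$. The Cauchy-Pompeiu formula gives

$$
f(E)=\tfrac12+\int d\sigma(\zeta)\,(E-\zeta)^{-1},
$$

taken symmetrically at infinity. The measure $\sigma$ lives in a vertical strip and has density $O(\min(\omega^8,1))$, where $\omega=|\mathrm{Im}\,\zeta|$.

Let $G=(H-1-\epsilon\zeta)^{-1}$, and let $G^0$ be its value at $u=0$. Then

$$
\mathcal N''[u](x,x')=-\epsilon\int d\sigma\,\big[G(x,x')^2-G^0(x,x')^2\big]. \tag{S5}
$$

We compare $H$ with a Dirac operator on a ring of length $\ell$, with boundary condition $(-1)^N$:

$$
\mathcal D=\begin{pmatrix}P&0\\0&-P\end{pmatrix}+\mathcal V,\qquad
\mathcal V=\begin{pmatrix}V&\phi\\ \bar\phi&V\end{pmatrix},\qquad P=-i\partial_X .
$$

Let $\mathcal G_t$ be its resolvent at $\zeta$ with $\mathcal V$ replaced by $t\mathcal V$, and put $\mathcal G=\mathcal G_1$. Define

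$$
\mathcal N_D=\int d\sigma\,R_\zeta,\qquad
R_\zeta=\int_0^1t^2\,\mathrm{Tr}\big[\mathcal G_t\mathcal V(\mathcal G_0\mathcal V)^2\big]dt .
$$

Its Hessian is $-\int d\sigma\,\mathrm{Tr}[\mathcal G\mathcal V_1\mathcal G\mathcal V_2-\mathcal G_0\mathcal V_1\mathcal G_0\mathcal V_2]$. To each $\mathcal V$ we associate the potential $u_{\mathcal V}=\epsilon(\phi e^{2ix}+\bar\phi e^{-2ix}+V)$.

**Lemma 3.** *Let $\|u\|_\infty\lesssim\epsilon$ and $|\mathrm{Re}\,\zeta|\le3$.*

*(a) For $\omega\lesssim1$, $|G(x,x')|\lesssim\omega^{-2}e^{-c\omega|X-X'|}$. The kernel (S5) is bounded by a function $h(x-x')$ with $\int h\,(1+|X|)^2dx\lesssim1$. In particular $|\mathcal N'[u]|\lesssim\epsilon$.*

*(b) Suppose $u=u_{\mathcal V}+o(\epsilon)$ uniformly, with $\mathcal V$ bounded and slow. For nonreal $\zeta$, locally uniformly,*

$$
G(x,x')=\tfrac12\sum_{a,b=\pm}e^{iax-ibx'}\mathcal G_{ab}(X,X')+o(1). \tag{S6}
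$$

*For slow $\mathcal V_1,\mathcal V_2$, with $[\mathcal V_i]=|\mathcal V_i|+|\partial_x\mathcal V_i|/k_1$,*

$$
\big|\epsilon^{-1}\mathcal N''(u_{\mathcal V_1},u_{\mathcal V_2})-\mathcal N_D''(\mathcal V_1,\mathcal V_2)\big|
\le\iint[\mathcal V_1](X)\,[\mathcal V_2](X+X')\,dX\,h_1(dX'), \tag{S7}
$$

*where $h_1$ is a positive measure with $\int(1+|X'|)^2h_1(dX')=o(1)$.*

*Proof.* (a) On the line, $G^0=ie^{ik|x-x'|}/2k$ with $k^2=1+\epsilon\zeta$ and $|k|\,\mathrm{Im}\,k\ge\epsilon\omega/2$. For $\omega$ above a constant, the Born series converges and gives

$$
|G-G^0|\lesssim(\omega|k|)^{-1}e^{-\mathrm{Im}\,k\,|x-x'|/2}.
$$

The weighted $L^1$ norm of $\epsilon[G^2-(G^0)^2]$ is then $O(\omega^{-2})$.

For smaller $\omega$, fix $\zeta_0$ in the Born region and write

$$
G_\zeta=G_{\zeta_0}+\epsilon(\zeta-\zeta_0)G_{\zeta_0}^2+\epsilon^2(\zeta-\zeta_0)^2G_{\zeta_0}G_\zeta G_{\zeta_0}.
$$

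Both $G_\zeta$ and $\partial_xG_\zeta$ have operator norm $O(1/\epsilon\omega)$. Conjugation by $e^{\pm c\omega X}$ therefore at most doubles the bound on $G_\zeta$, which is the Combes-Thomas argument [17]. The weighted $L^2$ norm of $G_{\zeta_0}(\cdot,x)$ is $O(\epsilon^{-1/2})$. Hence $|G|\lesssim\omega^{-1}e^{-c\omega|X-X'|}$.

Summing images on the ring costs one more factor $1/\omega$. These bounds are integrable against $\sigma$. The same argument bounds $\mathcal G$.

(b) Write the sum in (S6) as $\Gamma=\frac12(\Gamma_+e^{ix}+\Gamma_-e^{-ix})$. By the jump conditions for $\mathcal G$, the function $\Gamma$ is continuous at $x'$ and its derivative jumps by $-1+O(\epsilon)$. Elsewhere the Dirac equation gives

$$
(H-1-\epsilon\zeta)\Gamma=\tfrac\epsilon2\big(\phi\Gamma_+e^{3ix}+\bar\phi\Gamma_-e^{-3ix}\big)+o(\epsilon)e^{-c|X-X'|}.
$$

Subtracting one eighth of the first term from $\Gamma$ removes that term, at the price of $O(\epsilon)$ jumps. Apply $G$, using (a) and the bound $|\partial_xG|\lesssim1$ that follows from the differential equation. This proves (S6).

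Now insert (S6) into (S5). The nonoscillating terms are exactly the Dirac Hessian. Each other term oscillates in $x$ or $x'$. One integration by parts gains a factor $O(k_1)$, with an $O(\epsilon)$ boundary term on the diagonal. The bounds in (a) control small and large $\omega$, so dominated convergence gives (S7). ∎

*Dirac functional.–* Put $A(p)=\sqrt{1+p^2}$ and define

$$
q_D(\xi)=\frac1\ell\sum_p\Big[\frac1{4A(p)}+\frac1{4A(p+\xi)}+\frac{f(p+\xi)-f(-p)}{2p+\xi}\Big].
$$

As $\ell\to\infty$, evaluating the integral for a sharp step at $\nu$ and then averaging gives

$$
q_D(\xi)\to\frac1{2\pi}\int\beta(\nu)\ln|\xi-2\nu|\,d\nu.
$$

Set $q=\mathcal K-\chi$. For $\epsilon=\Delta=8e^{-1/\lambda}$, Eq. (S4) yields

$$
2q(2+\Delta\xi/2)-q_D(\xi)\to0 \tag{S8}
$$

with all derivatives, for bounded $\xi$. This is what fixes the value of $\Delta$.

Let $M[\phi,V]=(\phi,q_D\phi)+\mathcal N_D+\text{const}$, normalized by $M[1,0]=0$. Norms of $\phi$ and $V$ are taken in $L^2(dX)$. Define

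$$
d[\phi]=\big\||\phi|^2-1\big\|^2+\iint e^{-|X-X'|}|\phi(X)-\phi(X')|^2\,dX\,dX' .
$$

**Lemma 4.** *If $\phi$ and $V$ are smooth, $\|\phi\|_\infty\lesssim1$ and $\int V=0$, then $M\ge0$ and $M+\|V\|^2\gtrsim d[\phi]$.*

*Proof.* First let $V=0$, and project $\mathcal D$ onto $|p|\le\Lambda$. The finite trace

$$
\mathrm{Tr}\,e(\mathcal D)+\tfrac14\mathrm{Tr}(A+A^{-1}\mathcal D^2)
$$

tends to $M$ as $\Lambda\to\infty$. Indeed, it vanishes at $\phi=1$, and its quadratic part gives $q_D$. Its remainder converges because $\mathrm{Tr}|\mathcal G_0|^3=O(\ell/\omega^2)$ at large $\omega$.

If $e(E)$ is replaced by $\min(E,0)$, the trace becomes

$$
M_0=\tfrac14\|(|\mathcal D|-A)A^{-1/2}\|_{\rm HS}^2 .
$$

Each eigenvector with $|E|\le\frac12$ contributes at least $\frac1{16}$ to $M_0$, since $(A-|E|)^2/A\ge\frac14$. Smoothing costs at most $\frac1{32}$ per such level. The original trace is therefore at least $M_0/2$.

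We have $\mathcal D^2-A^2=|\mathcal D|(|\mathcal D|-A)+(|\mathcal D|-A)A$, and $A^{-1}|\mathcal D|$ is bounded. Thus

$$
\|A^{-1}(\mathcal D^2-A^2)A^{-3/2}\|_{\rm HS}^2\lesssim M_0 .
$$

As $\Lambda\to\infty$, the entries of $\mathcal D^2-A^2$ tend to $|\phi|^2-1$, $-i\partial_X\phi$ and its conjugate. Also $\sum_pA(p+\xi)^{-2}A(p)^{-3}\gtrsim\ell/(1+\xi^2)$. By Fatou's lemma,

$$
M\gtrsim\||\phi|^2-1\|_{H^{-1}}^2+\|\partial_X\phi\|_{H^{-1}}^2 .
$$

The last term is one quarter of the double integral in $d[\phi]$. Since $\phi$ is bounded, it also controls $\|\partial_X|\phi|^2\|^2_{H^{-1}}$. Hence $M[\phi,0]\gtrsim d[\phi]$.

For general $V$, let $\partial_X\Theta=V$ and $\tilde\phi=e^{2i\Theta}\phi$. We claim that $M[\phi,V]=M[\tilde\phi,0]$. Let $\mathcal V_\phi$ be the off-diagonal part of $\mathcal V$. For large $\omega$, expand $R_\zeta-\frac12\mathrm{Tr}(\mathcal G_0\mathcal V_\phi)^2$ in powers of $\phi$:

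- The terms without $\phi$ vanish. The spectrum of $\pm P+tV$ is independent of complex $t$, so $\mathcal G_0V$ has no nonzero eigenvalue.
- The linear terms are traceless.
- The terms of order $j\ge2$ sum to $(-1)^{j+1}\mathrm{Tr}(\mathcal G_V\mathcal V_\phi)^j/j$, where $\mathcal G_V$ is the resolvent at $\phi=0$.

Conjugation by $\mathrm{diag}(e^{i\Theta},e^{-i\Theta})$ maps these terms to those of $(\tilde\phi,0)$. The equality extends to all nonreal $\zeta$ by analyticity.

Since $\|\tilde\phi\|=\|\phi\|$, the two quadratic terms enter only through differences of symbols. These are absolutely integrable against $\sigma$ and give $q_D(\xi)-q_D(0)$, because $\sum_p[A(p+\xi)^{-1}-A(p)^{-1}]=0$. This proves the claim. Finally, $d[\phi]\lesssim d[\tilde\phi]+\|V\|^2$. ∎

*Size of the density modulation.–*

**Lemma 5.** *Under the hypotheses of Theorem 1, every self-consistent state has $\|u\|_{C^2}\lesssim\Delta$.*

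*Proof. Step 1: $y$ is bounded.* Attraction gives $u\le\bar u:=|g|\bar n_B/E_F=o(1)$, so $E_N\le1+\bar u$. Apply Lemma 1 at $\mu=1+\bar u$ with $\eta=\eta_1$. Its error in $Y$ is $O(\lambda Z\ln\lambda^{-1})(1+\|y\|_\infty)$, and $\lambda Z\lesssim\lambda^{1/4}$. Concavity of the square root gives

$$
-Y\le\kappa g_0(\bar n_B+y)+o(1+\|y\|_\infty).
$$

Since $\kappa\le\kappa_0<1$, Eq. (S2) now implies $\|y\|_\infty\lesssim1$.

*Step 2: $y$ is exponentially small.* We now have $\|u\|_\infty=o(1)$. Expand Lemma 1 at the true Fermi level, and fix the constant by averaging. For any admissible $\eta$,

$$
Y=-\kappa g_0y+o(\|y\|_\infty)+O(|g|k_F\,\eta\ln\eta^{-1}). \tag{S9}
$$

With $\eta=\eta_1$, Eq. (S1) becomes $-a\psi''/\psi+(W-\kappa g_0)y=\mu'+o(1)$. For a weight $b(z)$,

$$
-\int\frac{\psi''}{\psi}b^2y=\int b^2\psi'^2\Big(1+\frac{\bar n_B}{\psi^2}\Big)+2\int bb'y\frac{\psi'}\psi .
$$

Testing the equation with $y$, that is with $b=1$, gives $\mu'=o(1)$. Testing with $b^2y$, where $b=\vartheta((z-z_0)/D)$, gives

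$$
\int b^2\big[a\psi'^2+(1-\kappa)g_0y^2\big]\lesssim\int b'^2+\iint V^{lr}(z-z')[b(z)-b(z')]^2+o(1)D .
$$

The first two terms on the right vanish as $D\to\infty$. Hence $y\to0$ uniformly, and then in $C^2$ by the equation. We can therefore linearize (S1):

$$
Ky=-Y+O(\|y\|_{C^2}^2). \tag{S10}
$$

The inverses of $K$ and $K-\kappa g_0$ are bounded from $L^\infty$ to $W^{2,\infty}$. Use (S9) again, with $\eta=\max(\|u''\|_\infty,\Delta)$. It gives $\|y\|_{C^2}\lesssim|g|k_F\eta\ln\eta^{-1}$, and so $\|u''\|_\infty\lesssim\lambda\eta\ln\eta^{-1}$. Thus $\eta$ and $\|u\|_\infty$ are at most $e^{-c/\lambda}$.

*Step 3: the sharp scale.* Let $\epsilon=\max(\|u\|_\infty,\Delta)$. The occupied projector differs from $f((H-1)/\epsilon)$ only on levels with $|E_j-1|\le\epsilon$. Their density is at most $2\epsilon\,\mathrm{Im}\,G_{\zeta=i}(x,x)\lesssim\epsilon$.

By Lemma 3(a), $n-1/\pi=-\chi u+O(\epsilon)$. This is $O(\epsilon\ln\epsilon^{-1})$, by the multiplier estimate below. Eq. (S10) then gives

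$$
\mathcal Ku=-(n-1/\pi)+O(\epsilon^{3/2})=\chi u+O(\epsilon). \tag{S11}
$$

The function $\int\beta_\epsilon(\nu)\ln|t-\nu|\,d\nu-\frac12\ln(1+t^2)$ is bounded in $H^1(\mathbb R)$. By (S4), near $k=2+t$,

$$
\chi/\mathcal K=\frac\lambda2\ln\frac{1+t^2}{\epsilon^2+t^2}+O(\lambda)
$$

in Wiener norm. The first term has the positive kernel $\lambda(e^{-\epsilon|x|}-e^{-|x|})/2|x|$, of mass $\lambda\ln\epsilon^{-1}$. The resonant part $u_+=\vartheta(4(k-2))u$ therefore obeys

$$
[\ln(\epsilon/\Delta)-C]\,\|u_+\|_\infty\lesssim\epsilon .
$$

Suppose that $\epsilon/\Delta\to\infty$ along a sequence. Then $u_+=o(\epsilon)$. On $|k|\ge k_1$ the multiplier $1/\mathcal K$ has Wiener norm $O(\lambda/k_1^2)$, so the other fast components are also $o(\epsilon)$. Thus $u=\epsilon V+o(\epsilon)$, where $\epsilon V=\vartheta(k/k_1)u$ and $\|V\|_\infty\to1$.

At $\phi=0$ the potential $V$ is a pure gauge, so (S6) gives $G(x,x)=G^0(x,x)+o(1)$. The first Born term is an oscillatory integral and is also $o(1)$. Dominated convergence gives $\mathcal N'[u]=o(\epsilon)$.

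The same holds if $f$ is replaced by a step of any fixed width $\delta$ centered at the true Fermi level. The levels inside that step have density $O(\delta\epsilon)$, again because $G(x,x)=G^0(x,x)+o(1)$. The slow part of (S11) becomes

$$
(\mathcal K-1/2\pi)V=O(\delta)+o(1).
$$

The inverse multiplier is $2\pi\kappa g_0/(K-\kappa g_0)$, which has bounded Wiener norm. For small $\delta$ this contradicts $\|V\|_\infty\to1$.

Hence $\epsilon\lesssim\Delta$. Finally, (S10) gives $\|u''\|_\infty\lesssim\lambda\Delta\ln\Delta^{-1}\lesssim\Delta$. ∎

*The periodic state.–* From here on $\epsilon=\Delta$. Define $\mathcal E$ by replacing $\sum_{j\le N}E_j$ in (7) with $N+\Delta\,\mathrm{Tr}\,e((H-1)/\Delta)$. Then

$$
E[u]\ge\mathcal E[u]=\text{const}+\tfrac12(u,qu)+\mathcal N[u]+B[u]. \tag{S12}
$$

Equality holds if exactly $N$ levels lie below $1-\Delta/2$ and the others lie above $1+\Delta/2$.

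The term $B$ has the form $\int\gamma(u)u'^2dx$, where $\gamma(0)=0$ and the derivatives of $\gamma$ are bounded by powers of $1/\lambda$. For $\|u\|_{C^1}\lesssim\Delta$, its gradient and Hessian are local expressions in the variations and their first derivatives. Their coefficients are $O(\Delta^{3/2})$ and $O(\Delta^{1/2})$, respectively, so $B$ is negligible in all estimates below.

Let $u_*$ minimize $E$ among $\pi$-periodic potentials. Its lowest $N$ orbitals can be taken to form the first Bloch band, whose density is periodic. Thus $u_*$ is self-consistent and Lemma 5 applies. After a translation,

$$
u_*=2\alpha\Delta\cos2x+v,\qquad \alpha\ge0,
$$

where $v$ contains only higher harmonics.

**Lemma 6.** *We have $\|v\|_{C^j}=O(\Delta^{4/3})$ for each $j$, and $\alpha\to1$.*

*Proof.* Consider a normalized first-band state $e^{ipx}\sum_jc_je^{2ijx}$ with $0\le p\le1$. Its energy is at most $p^2$. With $a_p=\min(1,\Delta/(1-p))$, the eigenvalue equation gives in turn

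$$
|c_{-1}|\lesssim a_p,\qquad\sum_{j\ne0,-1}|c_j|\lesssim\Delta,\qquad\sum_{|j|\ge2}|c_j|\lesssim\|v\|_{L^2(0,\pi)}+\Delta a_p .
$$

Averaging over $p$, the higher harmonics of $n$ are $O(\|v\|+\Delta^2\ln\Delta^{-1})$. Since $1/\mathcal K=O(\lambda)$ on these harmonics, (S11) gives $\|v\|=O(\Delta^{3/2})$.

Differentiating the equations for $\psi$ and the orbitals bounds every derivative of $u_*$ by a power of $1/\lambda$. Interpolation gives the first claim.

By (S7) and (S8),

$$
\mathcal E[u_*]-\mathcal E[2\Delta\cos2x]=\Delta M[\alpha,0]+o(\Delta\ell).
$$

The first gap of $2\Delta\cos2x$ has edges $1\pm\Delta+o(\Delta)$, so (S12) is an equality for this potential. The left side is therefore nonpositive. Lemma 4 gives $(\alpha^2-1)^2=o(1)$. ∎

In particular, $u_*$ has a gap $2\Delta[1+o(1)]$ and $E[u_*]=\mathcal E[u_*]$. All translates of $u_*$ are critical points of $\mathcal E$, once a multiple of $\int u$ is subtracted. Likewise, all $(e^{2it},0)$ are critical for $M$, once a multiple of $\int V$ is subtracted. We make these subtractions, which do not affect zero-mean functions.

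*Gluing of translates.–* The next lemma removes errors proportional to the length of the ring. The truncation in its proof is borrowed from the theory of the Frenkel-Kontorova chain [18].

**Lemma 7.** *Let $\Phi$ depend on variables $(\tau_j,s_j)$, $j\in\mathbb Z_m$. Suppose that $\nabla\Phi=0$ whenever $\tau=0$ and all $s_j$ are equal. Suppose that the Hessian blocks are bounded by $h_{i-j}$ at all points $(t\tau,s')$, $0\le t\le1$. Put $\|h\|=\sum_jh_j(1+|j|)^2$ and $S=\sum_j(s_{j+1}-s_j)^2$. Then*

$$
|\nabla\Phi(0,s)|\le\|h\|\sqrt S,\qquad|\Phi(\tau,s)-\Phi(0,0)|\le\|h\|\,(S+|\tau|^2).
$$

*Proof.* Comparison with the constant sequence $s_i$ gives $|\nabla_i\Phi(0,s)|\le\sum_jh_{i-j}|s_j-s_i|$. This implies the first bound.

Now follow the path $s_j^t=\min(s_j,t)$, with $t$ running from $\min s$ to $\max s$. Along it,

$$
\Big|\frac d{dt}\Phi(0,s^t)\Big|\le\sum_{i:\,s_i>t}\sum_jh_{i-j}(t-s_j)_+ .
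$$

The integral is at most $\frac12\sum_{s_j<s_i}h_{i-j}(s_i-s_j)^2\le\frac12\|h\|S$. Taylor's formula in $\tau$ finishes the proof. ∎

To apply the lemma, divide the ring into $m=\lfloor\ell\rfloor$ equal cells with centers $X_j$. Let $b_j$ be periodized translates of one real Schwartz function, with $X$-frequencies at most one. By Poisson summation we can normalize so that $\sum_jb_j=1$.

Split a remainder $F$ into the pieces $b_jF$. Normalize each piece in $L^2$ with weight $(1+|X-X_j|)^5$, and call its coefficient $\tau_j$. Then $|\tau|^2\lesssim\|F\|^2$.

Suppose a bilinear form is dominated by convolution with a measure $h$. On normalized pieces it is then bounded by

$$
C\int h(dX)\,(1+|X_i-X_j-X|)^{-5},
$$

whose second moment is controlled by that of $h$. Derivatives can be included in these norms. For slow functions, Bernstein's inequality absorbs the term $|\partial_xF|/k_1$.

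*Proof of inequality (8).–* Choose a large constant $R$, and then take $\lambda$ small. Constants below do not depend on $R$, although the $o(1)$ terms may. Write $J\phi=\alpha\Delta(\phi e^{2ix}+\text{c.c.})$.

*Decomposition.* Given $u$, define $\phi$ and $V$ by

$$
\alpha\Delta\,\phi\,e^{2ix}=\vartheta\Big(\frac{2(k-2)}{R\Delta}\Big)u,\qquad\Delta V=\vartheta(k/k_1)u .
$$

Both are bounded and slow. Put $d=d[\phi]+\|V\|^2$.

Let $\theta_j$ be the argument of the mean of $\phi$ on cell $j$, lifted so that $|\theta_{j+1}-\theta_j|\le\pi$. Then $\theta_{j+m}=\theta_j+2\pi Q$ for an integer $Q$. The definition of $d[\phi]$ gives

$$
\sum_j\int_{\text{cell }j}|\phi-e^{i\theta_j}|^2+\sum_j(\theta_{j+1}-\theta_j)^2\lesssim d .
$$

Changing $|Q|$ different increments by $2\pi$ produces a periodic sequence with $2s_j\equiv\theta_j$ modulo $2\pi$ and $S\lesssim d+|Q|$. Define

$$
\phi_s=\sum_jb_je^{2is_j},\qquad v_s=\sum_jb_j\,v(\cdot+s_j),\qquad u_s=J\phi_s+v_s=\sum_jb_j\,u_*(\cdot+s_j).
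$$

Let $r=\phi-\phi_s$, so that $\|r\|^2\lesssim d$. Finally write

$$
u=u_1+w,\qquad u_1=u_s+Jr+\Delta V,\qquad\Omega=\|w\|^2_{H^1(dx)}/\Delta .
$$

*Step 1: the soft part.* Apply Lemma 7, with remainder $(r,V)$, to

$$
\Phi=\Delta^{-1}\big\{\mathcal E[u_s+Jr+\Delta V]-\tfrac12(\Delta V,q\,\Delta V)\big\}-M[\phi_s+r,V].
$$

Its gradient vanishes at constant $s$ and zero remainder. Its Hessian has $\|h\|=o(1)$, for the following reasons:

- The quadratic envelope terms cancel up to $o(1)$, by (S8) and $\alpha\to1$. Quadratic cross terms vanish because their frequencies are disjoint.
- The nonlinear terms cancel up to $o(1)$ by (S7).
- The derivative $\partial_{s_j}^2$ also produces gradient terms. These are compared by integrating (S7) from zero potential, where $\mathcal N'$ and $\mathcal N_D'$ vanish.
- Terms containing $v$ or $B$ carry a spare power of $\Delta$.

For $|k|\le2k_1$ we have $q\ge(1/\kappa_0-1)/2\pi-o(1)>0$. Lemma 4 therefore gives

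$$
\mathcal E[u_1]-\mathcal E[u_*]\ge\Delta\,[\,c\,d-o(1)(d+|Q|)\,]. \tag{S13}
$$

*Step 2: the stiff part.* The function $w$ has no wave numbers with $|k|\le k_1$ or $t:=||k|-2|\le R\Delta/2$. On its spectrum,

$$
q\ge c(1+k^2)\ln R .
$$

Indeed, for $t\le\lambda$, Eq. (S4) gives $4\pi q=\ln(t/\Delta)+O(1)$. Elsewhere $\mathcal K\gtrsim k^2/\lambda$ dominates $\chi$.

We have $(J\phi_s,qw)=0$. Also $(J\phi+\Delta V,qw)\ge0$, since where the spectra overlap the integrand is $\vartheta(1-\vartheta)q|\hat u|^2$.

By (S8) and Lemma 6, $|q(b_ju_*'(\cdot+s_j))|\lesssim\Delta(1+|X-X_j|)^{-6}$. Together with Lemma 3(a), this bounds the mixed derivatives in $s$ and $w$. The gradient estimate of Lemma 7 then gives $|\mathcal E'[u_s]w|\lesssim\Delta\sqrt{S\Omega}$.

The Hessian of $\mathcal N+B$ is bounded on $H^1$. Taylor's formula now yields, for large $R$,

$$
\begin{aligned}
\mathcal E[u]-\mathcal E[u_1]&\ge\Delta\Big[(c\ln R-C)\Omega-C\sqrt{(S+d)\Omega}\Big]\\
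&\ge\Delta\Big[\Omega-\frac{C(d+|Q|)}{\ln R}\Big].
\end{aligned}\tag{S14}
$$

*Step 3: the winding.* We claim that

$$
|Q|\lesssim d+\Omega+(E[u]-\mathcal E[u])/\Delta . \tag{S15}
$$

The Cauchy-Schwarz inequality gives $Q^2/\ell\lesssim d$. This settles the case $|Q|>\ell/4\pi$.

Otherwise $|Q|/N\le\Delta/8$. The potential $2\alpha\Delta\cos[2(1+Q/N)x+2t]$ then has exactly $N+Q$ levels below $1-\Delta/2$, and none within $\Delta/2$ of one. For every $t$ it is thus a critical point of the smooth counting functions

$$
\Phi_\pm=\mathrm{Tr}\,f\big((H-1)/\Delta\mp\tfrac38\big).
$$

Their Hessians obey the bounds of Lemma 3(a), with $f$ replaced by $f'$ and an overall factor $1/\Delta$.

Apply Lemma 7 to the potential $u-v_s$, using these reference potentials and the periodic shifts $\theta_j/2-\pi Qj/m$. Both $S$ and $|\tau|^2$ are now $O(d+\Omega)$. Hence

$$
\Phi_\pm=N+Q+O(d+\Omega).
$$

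Restoring $v_s$ moves each level by $o(\Delta)$. So at least $N+Q-C(d+\Omega)$ levels lie below $1-\Delta/4$, and at most $N+Q+C(d+\Omega)$ lie below $1+\Delta/4$. It follows that

$$
E[u]-\mathcal E[u]\ge\sum_{j\le N}(E_j-1)_++\sum_{j>N}(1-E_j)_+\ge\frac\Delta4\big[|Q|-C(d+\Omega)\big],
$$

which proves (S15).

Adding (S13) and (S14) gives

$$
\frac{E[u]-E[u_*]}{\Delta}\ge\frac{E[u]-\mathcal E[u]}{\Delta}+c\,d+\Omega-\Big(\frac C{\ln R}+o(1)\Big)(d+|Q|).
$$

By (S15), the last term is absorbed for large $R$ and small $\lambda$. This proves (8).

*Proof of Theorem 1.–* By Lemma 5, inequality (8) applies to every global minimizer. Its left side is then nonpositive, so $d=\Omega=Q=0$. Hence $\phi$ is a constant phase, $s$ is constant, and $V=w=0$. The minimizer is therefore a translate of $u_*$.

The gap makes the occupied subspace unique. Lemma 6 gives the size of the gap and the density in (4). Expanding $\langle1/n_B\rangle$ gives $1-f_s=[1+o(1)]\langle y^2\rangle/\bar n_B^2$, which is the second formula in (4). ∎
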